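\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand\R{{\mathbb R}}
\newcommand\X{{\R^d}}
\newcommand\K{{\mathcal K}}
\newcommand\la{\lambda}
\newcommand\Ga{\Gamma}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}

\title{On linear barriers for aggregation in birth-and-death dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the birth-and-death dynamics with constant immigration and density dependent decreasing mortality studied by Finkelshtein, Kondratiev, Kutoviy and Zhizhina. Short proofs are given of their aggregation theorem for the kinetic equation and of the Vlasov type limit which leads to this equation. In both cases the argument is a comparison with a quantity linear in time. The same method shows that the aggregate reaches a point $x$ in time $O(|x|)$, which improves the known bound $O(|x|\ln|x|)$.
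\end{abstract}

\section{Introduction}

A population aggregates when a local excess of density grows instead of being smoothed out. One mechanism for this is mutual protection: individuals live longer where they have many neighbours. A model of this kind in the continuum was analysed by Finkelshtein, Kondratiev, Kutoviy and Zhizhina \cite{FKKZ}. Its states are locally finite sets $\ga\subset\X$, and its heuristic generator is
\begin{multline}\label{gen}
(LF)(\ga)=m\sum_{x\in\ga}e^{-E(x,\ga)}\bigl[F(\ga\setminus x)-F(\ga)\bigr]\\
+\la\int_\X\bigl[F(\ga\cup x)-F(\ga)\bigr]\,dx,
\end{multline}
where $m,\la>0$ and $E(x,\ga)=\sum_{y\in\ga\setminus x}\phi(x-y)$ with an even potential $\phi\geq0$. Under the Vlasov type scaling of \cite{FKK}, the evolution of correlation functions reduces to the kinetic equation
\begin{equation}\label{kin}
\dot u_t(x)=\la-m\,u_t(x)\,e^{-(\phi*u_t)(x)}.
\end{equation}
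The main result of \cite{FKKZ} is that this equation exhibits aggregation: a density which is initially large on a set grows there linearly in time, and the growth passes to all points that interact with the set.

The proof in \cite{FKKZ} advances in small time steps. It uses the uniform continuity of $\dot u$, an auxiliary speed, and a parametrization of the roots of a transcendental equation, and it is then repeated, in two cases, for points outside the set. The expansion of the aggregate is estimated through the asymptotics of an iterated Lambert function. The derivation of \eqref{kin} rests on Ovsyannikov's theorem \cite{Ovs} and on an abstract convergence theorem from \cite{FKO}. The abstract scheme was later extended in \cite{Fin}, and a version of the model with finitely many particles was studied in \cite{BDP}. We know of no other proof of the growth and expansion theorems.

The aim of this note is to show that these tools can be dispensed with. We reprove the four theorems of \cite{FKKZ}, quoted here with the numbering of the arXiv version, as follows:
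\begin{enumerate}[(i)]
\item the Vlasov limit \cite[Theorem~4.7]{FKKZ} is obtained from the exponential series, whose terms are bounded by $(C_0+Mt)^{|\eta|}$ (Theorem~\ref{thm:vl});
\item the boundedness of small solutions \cite[Theorem~5.3]{FKKZ} follows by comparison with constants (Theorem~\ref{thm:bdd});
\item the aggregation theorem \cite[Theorem~5.7]{FKKZ} is proved in one paragraph, by showing that the speed of growth can never fall to the slope of a linear barrier (Theorem~\ref{thm:agg});
\item delayed copies of that barrier give the expansion theorem \cite[Theorem~5.11]{FKKZ}, with $|x|$ in place of $|x|\ln|x|$ (Theorem~\ref{thm:exp}).
\end{enumerate}
No result of \cite{FKKZ} or of the other cited papers is used. Beyond elementary integration we need only the Picard--Lindel\"of theorem in a Banach space and Gronwall's inequality.

Several ideas are borrowed. The two linear bounds in (iii), the use of the monotonicity of $re^{-r}$, the steps of length $\frac14$ in (iv), and the computation showing that chaos is preserved all come from \cite{FKKZ}. First crossing arguments are classical in the theory of differential inequalities, see e.g.\ \cite{Wal}. A uniform bound on a series followed by termwise convergence is Lanford's strategy \cite{Lan}, and weights that move linearly in time are familiar from the Cauchy--Kovalevskaya approach to the BBGKY hierarchy, see \cite{Uka} and \cite[Chapter~5]{GST}.

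Section~2 fixes the notation. Section~3 treats the mesoscopic limit. Section~4 is devoted to the equation \eqref{kin} and may be read independently of Section~3. In particular, the proof of the aggregation theorem needs only Proposition~\ref{prop:ex}.

\section{Basic facts and notation}

Throughout, $\beta:=\int_\X\phi(x)\,dx<\infty$. Let $\Ga_0$ be the space of finite subsets of $\X$, and let $|\eta|$ be the cardinality of $\eta\in\Ga_0$. Integration over $\Ga_0$ is with respect to the Lebesgue--Poisson measure,
\[
\int_{\Ga_0}G(\xi)\,d\xi:=G(\emptyset)+\sum_{n\geq1}\frac1{n!}\int_{(\X)^n}G(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n.
\]
For a function $f$ on $\X$ put $e(f,\xi):=\prod_{x\in\xi}f(x)$. Then
\begin{equation}\label{intexp}
\int_{\Ga_0}e(f,\xi)\,d\xi=\exp\int_\X f(x)\,dx,\qquad f\in L^1(\X).
\end{equation}
For $c>0$, let $\K_c$ be the Banach space of measurable functions on $\Ga_0$ with finite norm
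\[
\|k\|_c:=\esssup_{\eta\in\Ga_0}\,c^{-|\eta|}|k(\eta)|.
\]
These spaces increase with $c$. The norm of an operator from $\K_c$ to $\K_{c'}$ is denoted by $\|\cdot\|_{c\to c'}$. Finally, $C_b(\X)$ is the space of bounded continuous functions with the supremum norm $\|\cdot\|_\infty$, and $\R_+:=[0,\infty)$.

\section{The mesoscopic limit}

Put $\psi_\eps:=(1-e^{-\eps\phi})/\eps$ for $\eps>0$, and $\psi_0:=\phi$. For $\eps\geq0$ define
\[
q_\eps(x,\eta,\xi):=e^{-\eps E(x,\eta)}\,e\bigl(\psi_\eps(x-\cdot),\xi\bigr)
\]
and
\begin{multline}\label{Leps}
(L_\eps k)(\eta):=-m\sum_{x\in\eta}\int_{\Ga_0}(-1)^{|\xi|}q_\eps(x,\eta,\xi)\,k(\eta\cup\xi)\,d\xi\\
+\la\sum_{x\in\eta}k(\eta\setminus x).
\end{multline}
For $\eps>0$, the equation $\dot k_t=L_\eps k_t$ is the hierarchy for the correlation functions of \eqref{gen}, multiplied by $\eps^{|\eta|}$, after the substitution $\phi\mapsto\eps\phi$, $\la\mapsto\la/\eps$. For $\eps=0$ it is the Vlasov hierarchy. In \cite{FKKZ} the operators \eqref{Leps} are called $L^\triangle_{\eps,\mathrm{ren}}$ and $L^\triangle_V$.

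We use only two properties of the kernel. Since $0\leq\psi_\eps\leq\phi$, and by \eqref{intexp},
\begin{equation}\label{q}
0\leq q_\eps\leq q_0,\qquad
\int_{\Ga_0}c^{|\xi|}q_\eps(x,\eta,\xi)\,d\xi=e^{c\beta_\eps-\eps E(x,\eta)},
\end{equation}
where $\beta_\eps:=\int_\X\psi_\eps\,dx\leq\beta$. By dominated convergence, $\beta_\eps\to\beta$ as $\eps\to0$.

\begin{lemma}\label{lem:pow}
Let $C>C_0>0$, and set
\begin{equation}\label{T}
M:=\la+mCe^{\beta C},\qquad T=T(C_0,C):=\frac{C-C_0}{M}.
\end{equation}
Then $\|L_\eps^j\|_{C_0\to C}\leq j!\,T^{-j}$ for all $\eps\geq0$ and $j\geq0$.
\end{lemma}

\begin{proof}
If $0<c\leq C$ and $\|h\|_c\leq1$, then \eqref{q} gives
\begin{equation}\label{one}
|(L_\eps h)(\eta)|\leq|\eta|\bigl(me^{\beta c}c^{|\eta|}+\la c^{|\eta|-1}\bigr)\leq M|\eta|\,c^{|\eta|-1}.
\end{equation}
Let $\|k\|_{C_0}\leq1$ and $c(t):=C_0+Mt$. We claim that, for a.a.\ $\eta$,
\[
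\frac{t^j}{j!}\,|(L_\eps^jk)(\eta)|\leq c(t)^{|\eta|},\qquad 0\leq t\leq T.
\]
This is clear for $j=0$. If it holds for $j$, we apply \eqref{one} to $h=s^jL_\eps^jk/j!$ with $c=c(s)$ and integrate in $s$ (by continuity, one null set serves for all $s$):
\[
\frac{t^{j+1}}{(j+1)!}\,|(L_\eps^{j+1}k)(\eta)|\leq\int_0^tM|\eta|\,c(s)^{|\eta|-1}\,ds\leq c(t)^{|\eta|}.
\]
The claim follows by induction, and $t=T$ gives the statement.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $\bar\phi:=\esssup\phi<\infty$. Then $\|L_\eps^j-L_0^j\|_{c\to c'}\to0$ as $\eps\to0$, for all $c'>c>0$ and $j\geq1$.
\end{lemma}

\begin{proof}
Let $\|k\|_c\leq1$ and $n=|\eta|$. Since $q_0-q_\eps\geq0$, its integral is given by \eqref{q}. Using $1-e^{-s}\leq s$, we get
\begin{align*}
|(L_\eps k-L_0k)(\eta)|&\leq mc^n\sum_{x\in\eta}\bigl(e^{c\beta}-e^{c\beta_\eps-\eps E(x,\eta)}\bigr)\\
&\leq me^{c\beta}\,nc^n\bigl(c(\beta-\beta_\eps)+\eps n\bar\phi\bigr).
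\end{align*}
The sequence $n^2(c/c')^n$ is bounded, so the case $j=1$ follows. For general $j$, choose any $c=c_0<\dots<c_j=c'$. Then $L_\eps^j$ is a product of $j$ bounded operators $\K_{c_{i-1}}\to\K_{c_i}$, each of which converges in norm.
\end{proof}

By a solution in $\K_c$ to $\dot k_t=L_\eps k_t$ we mean a continuous $\K_c$-valued function with $k_t=k_0+\int_0^tL_\eps k_s\,ds$. The integrand is continuous in $\K_{c+1}$ by Lemma~\ref{lem:pow}. Every continuously differentiable solution is a solution in this sense.

\begin{theorem}\label{thm:vl}
Let $C>C_0>0$, let $T$ be given by \eqref{T}, and let $k_{0,\eps}\in\K_{C_0}$, $\eps\geq0$.
\begin{enumerate}[\rm(i)]
\item The equation $\dot k_t=L_\eps k_t$ with the initial value $k_{0,\eps}$ has a unique solution $k_{t,\eps}$ in $\K_C$ on $[0,T)$, and this solution is continuously differentiable in $\K_C$.
\item If $\bar\phi<\infty$ and $\|k_{0,\eps}-k_{0,0}\|_{C_0}\to0$ as $\eps\to0$, then $\|k_{t,\eps}-k_{t,0}\|_C\to0$, uniformly on compact subsets of $[0,T)$.
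\item Let $k_{0,0}=e(u_0,\cdot)$ with $0\leq u_0\leq C_0$. If $u_t$ solves \eqref{kin} in $L^\infty(\X)$ on $[0,T')$, $T'\leq T$, and $0\leq u_t\leq C$, then $k_{t,0}=e(u_t,\cdot)$ on $[0,T')$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:pow}, the $j$th term of the power series
\begin{equation}\label{series}
k_{t,\eps}:=\sum_{j\geq0}\frac{t^j}{j!}\,L_\eps^jk_{0,\eps}
\end{equation}
has norm at most $(t/T)^j\|k_{0,\eps}\|_{C_0}$ in $\K_C$. Hence the series converges and may be differentiated termwise for $t<T$. As $L_\eps:\K_C\to\K_{C+1}$ is bounded, the derivative equals $L_\eps k_{t,\eps}$.

We prove uniqueness in every $\K_c$ and on every time interval. Let $h$ be a solution in $\K_c$ with $h_0=0$, and put $\tau:=T(c,c+1)$. Iterating the integral equation $j$ times and applying Lemma~\ref{lem:pow}, we obtain
\[
\|h_t\|_{c+1}\leq(t/\tau)^j\max_{s\leq t}\|h_s\|_c.
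\]
Thus $h_t=0$ for $t<\tau$. Repeating this with steps $\tau/2$ gives $h\equiv0$.

(ii) By Lemma~\ref{lem:conv}, $L_\eps^jk_{0,\eps}\to L_0^jk_{0,0}$ in $\K_C$ for each $j$. For $t\leq t'<T$ and small $\eps$, the terms of \eqref{series} are dominated by $(t'/T)^j(\|k_{0,0}\|_{C_0}+1)$. So we may pass to the limit in the sum, uniformly in $t\leq t'$.

(iii) Put $r_t:=e(u_t,\cdot)$. By \eqref{intexp} and the product rule,
\[
(L_0r_t)(\eta)=\sum_{x\in\eta}\bigl(\la-mu_t(x)e^{-(\phi*u_t)(x)}\bigr)\,r_t(\eta\setminus x)=\dot r_t(\eta).
\]
Moreover, $|r_t(\eta)-r_s(\eta)|\leq|\eta|\,C^{|\eta|-1}\|u_t-u_s\|_{L^\infty}$, so $r$ is continuous in $\K_{C+1}$. Uniqueness in that space yields $r_t=k_{t,0}$.
\end{proof}

\begin{remark}
The time in \cite[Theorem~4.7]{FKKZ} is
\[
T_1=\frac{C_0(C-C_0)}{C^2\,(me^{\beta C}+\la/C_0)}<T,
\]
so Theorem~\ref{thm:vl} contains that result. We have restored the factor $m$, which is present in \cite[Proposition~4.2]{FKKZ} but is omitted in the printed formula for $T_1$. For $m\leq C/C_0$ the printed value is also less than $T$.

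For large $m$ the factor is necessary. Let $C_0=\pi/\beta$, and let the complex function $z$ solve $\dot z=\la-mze^{-\beta z}$, $z(0)=iC_0$. As in (iii), $\operatorname{Re}z(t)^{|\eta|}$ solves the Vlasov hierarchy, and it belongs to $\K_C$ only if $|z(t)|\leq C$. As $m\to\infty$, one has $z(s/m)\to\zeta(s)$ for small $s$, where $\zeta'=-\zeta e^{-\beta\zeta}$ and $\zeta'(0)=\zeta(0)=iC_0$. Hence, for $C$ close to $C_0$, the solution leaves $\K_C$ in time $O(1/m)$.
\end{remark}

\section{Solutions to the kinetic equation}

We write $u(x,t)=u_t(x)$ and $f(u):=\la-mue^{-\phi*u}$. Solutions to \eqref{kin} are understood in the class $C^1\bigl(\R_+\to C_b(\X)\bigr)$.

\subsection{Existence, uniqueness, and boundedness}

\begin{proposition}\label{prop:ex}
For $0\leq u_0\in C_b(\X)$, the equation \eqref{kin} has a unique solution on $\R_+$, and
\begin{equation}\label{up}
\dot u(x,t)\leq\la,\qquad 0\leq u(x,t)\leq u_0(x)+\la t.
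\end{equation}
\end{proposition}

\begin{proof}
Since $\|\phi*u\|_\infty\leq\beta\|u\|_\infty$, the map $f$ is Lipschitz on bounded subsets of $C_b(\X)$. Hence there is a unique maximal solution, and it is global unless its norm blows up. For fixed $x$, the function
\[
u(x,t)\exp\Bigl\{m\int_0^te^{-(\phi*u_s)(x)}\,ds\Bigr\}
\]
has a positive derivative, so $u\geq0$. Then \eqref{kin} gives \eqref{up}, which excludes blow-up.
\end{proof}

The same proof works in $L^\infty(\X)$. Since $C_0+\la T\leq C$, the solution required in Theorem~\ref{thm:vl}(iii) therefore always exists, with $T'=T$.

The next theorem describes the regulated regime. It is not needed afterwards.

\begin{theorem}\label{thm:bdd}
Let $\beta>0$ and $\la\leq m/(\beta e)$. Let $\kappa_1\leq\kappa_2$ be the roots of $mre^{-\beta r}=\la$, and let $c\in[\kappa_1,\kappa_2]$. If $0\leq u_0\leq c$, then $0\leq u_t\leq c$ for all $t\geq0$. If $u_0\geq\kappa_1$, then $u_t\geq\kappa_1$ for all $t\geq0$.
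\end{theorem}

\begin{proof}
Let $g,h\in C^1\bigl(\R_+\to C_b(\X)\bigr)$ be nonnegative, with $\dot g\leq f(g)$, $\dot h\geq f(h)$ and $g_0\leq h_0$. Put $z(t):=\|(g_t-h_t)_+\|_\infty$. Wherever $g>h$,
\[
\dot g-\dot h\leq mh\bigl(e^{-\phi*h}-e^{-\phi*g}\bigr)\leq m\beta\|h_t\|_\infty\,z(t).
\]
Integrating from the last moment at which $g\leq h$ at the given point, we get $z(t)\leq m\beta\int_0^t\|h_s\|_\infty z(s)\,ds$. By Gronwall's inequality, $g\leq h$. As $f(c)\leq0=f(\kappa_1)$, we may take $(g,h)=(u,c)$ and $(g,h)=(\kappa_1,u)$.
\end{proof}

\subsection{Aggregation: linear growth}

For a nonempty Borel set $A\subset\X$, put
\[
s_A(x):=\int_A\phi(x-y)\,dy,\qquad \phi_A:=\inf_{x\in A}s_A(x).
\]

\begin{theorem}\label{thm:agg}
Suppose that $\phi_A>0$, $b\geq1/\phi_A$, $\kappa>1$, and
\begin{equation}\label{v}
v:=\la-\kappa mb\,e^{-\phi_Ab}>\frac{\la}{\kappa}.
\end{equation}
Let $0\leq u_0\in C_b(\X)$ satisfy $b\leq u_0\leq\kappa b$ on $A$. Then
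\begin{equation}\label{growth}
v\leq\dot u(x,t)\leq\la,\qquad b+vt\leq u(x,t)\leq\kappa b+\la t,\qquad x\in A,\ t\geq0.
\end{equation}
Moreover, $\dot u(x,t)\to\la$ as $t\to\infty$ at every $x\in\X$ with $s_A(x)>0$. In particular, for each such $x$ there is $t(x)>0$ such that $\dot u(x,t)\geq v$ for all $t\geq t(x)$.
\end{theorem}

\begin{proof}
Put $w(t):=b+\la t/\kappa$. By \eqref{up}, $u_t\leq\kappa w(t)$ on $A$ for all $t$. The function $re^{-\phi_Ar}$ decreases for $r\geq b$. Hence, at any time $t$ for which $u_t\geq w(t)$ on $A$,
\begin{equation}\label{key}
\dot u_t\geq\la-m\kappa\,w(t)\,e^{-\phi_Aw(t)}\geq\la-m\kappa b\,e^{-\phi_Ab}=v\quad\text{on }A.
\end{equation}
The function $\inf_A\dot u_t$ is continuous in $t$, because $\dot u$ is continuous in $C_b(\X)$. Suppose that it is at most $\la/\kappa$ at some time, and let $\tau\geq0$ be the first such time. On $A$, the solution starts from at least $b$ and grows faster than $w$ before $\tau$, so $u_\tau\geq w(\tau)$ there. Then \eqref{key} gives $\inf_A\dot u_\tau\geq v>\la/\kappa$, a contradiction. Thus $u_t\geq w(t)$ on $A$ for all $t$, and \eqref{key} together with \eqref{up} yields \eqref{growth}.

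Now let $s_A(x)>0$. By \eqref{up} and \eqref{growth},
\[
0\leq\la-\dot u(x,t)\leq m\bigl(u_0(x)+\la t\bigr)e^{-s_A(x)(b+vt)}\to0,\qquad t\to\infty.
\]
Since $v<\la$, the last assertion follows.
\end{proof}

\begin{remark}
Theorem~\ref{thm:agg} contains \cite[Theorem~5.7]{FKKZ}. Indeed, \eqref{v} is a rearrangement of the condition
\[
be^{-\phi_Ab}<\frac{\la}{m}\,\frac1\kappa\Bigl(1-\frac1\kappa\Bigr)
\]
imposed there. The threshold $\hat b$ in the further assumption $b\geq\hat b$ is either $1/\phi_A$ or the larger root of $re^{-\phi_Ar}=\la/(4m)$, so in both cases $\hat b\geq1/\phi_A$. We do not need $A$ to be bounded, nor the restriction $u_0(x)<\kappa b$ at points $x\notin A$.
\end{remark}

\subsection{Expansion of the aggregate: linear speed}

As in \cite[Subsection~5.3]{FKKZ}, we now take
\[
d=1,\qquad\phi=\chi_{[-\frac12,\frac12]},\qquad A=[-a,a],\quad a\geq\tfrac12,
\]
so that $\phi_A=\frac12$. We assume that
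\begin{equation}\label{b}
b\geq4,\qquad be^{-b/4}\leq\frac{\la}{4m}.
\end{equation}
This follows from the hypothesis $b>\hat b$ of \cite[Theorem~5.11]{FKKZ}. There $\hat b\geq4$, and either $\hat be^{-\hat b/4}=\la/(4m)$, or $\la/(4m)$ exceeds the maximum $4/e$ of $re^{-r/4}$.

\begin{theorem}\label{thm:exp}
Let \eqref{b} hold, and let $0\leq u_0\in C_b(\R)$ satisfy $b\leq u_0\leq2b$ on $A$. Then the conclusions of Theorem~\ref{thm:agg} hold with $\kappa=2$. Moreover, there is $t_0>0$ such that, for every $x\in\R$,
\[
\dot u(x,t)\geq v>\frac\la2\qquad\text{for}\quad t\geq t(x):=\max\Bigl\{t_0,\frac{16b}{\la}|x|\Bigr\}.
\]
\end{theorem}

\begin{proof}
By \eqref{b}, $b\geq1/\phi_A$ and $v=\la-2mbe^{-b/2}>\la/2$, so Theorem~\ref{thm:agg} applies. For $n\geq0$ put
\[
A_n:=\Bigl[-a-\frac n4,\,a+\frac n4\Bigr],\qquad w_n(t):=b+\frac{\la t}2-nb.
\]
We show by induction that $u_t\geq w_n(t)$ on $A_n$ for all $t\geq0$. For $n=0$ this follows from \eqref{growth}. Assume it for $n$, and let $x\in A_{n+1}$. The segment $[x-\frac12,x+\frac12]$ contains a subinterval of $A_n$ of length $\frac14$, whence
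\begin{equation}\label{conv}
(\phi*u_t)(x)\geq\tfrac14\,w_n(t).
\end{equation}
If $u(x,t)<w_{n+1}(t)$ at some time $t$, then $w_n(t)>u(x,t)+b\geq b$. Since $re^{-r/4}$ decreases for $r\geq4$, at that time
\[
\dot u(x,t)\geq\la-m\,w_n(t)\,e^{-w_n(t)/4}\geq\la-mbe^{-b/4}>\frac\la2=\dot w_{n+1}(t).
\]
Thus $u(x,\cdot)-w_{n+1}$ is nonnegative at $t=0$ and has a positive derivative whenever it is negative. It is therefore never negative, which completes the induction.

For any $x\in\R$ we may use \eqref{conv} with $n=\lfloor4|x|\rfloor$, and this gives $(\phi*u_t)(x)\geq\la t/8-b|x|$. If $t\geq16b|x|/\la$, then, by \eqref{up},
\[
\la-\dot u(x,t)\leq m\bigl(\|u_0\|_\infty+\la t\bigr)e^{-\la t/16}.
\]
The right hand side does not depend on $x$ and tends to $0$. Hence it is at most $\la-v$ for all $t$ beyond some $t_0$.
\end{proof}

\begin{remark}
The logarithm in the bound of \cite{FKKZ} arises because, at each step, the density at a new point is estimated from above by a quantity that grows with the waiting time. In the induction above, the death term has to be controlled only while $u$ lies below the barrier. Every step then costs the same delay $2b/\la$.
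\end{remark}

\end{document}
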